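\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\LARGE\textsf{Necessary and sufficient conditions in the local limit theorem for Wiener space valued random variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.2in}

\begin{abstract}
We characterize the laws on an abstract Wiener space for which the normalized sum $\frac{X_1+\cdots+X_n}{\sqrt n}$ of independent copies converges in total variation to the reference Gaussian measure, and those for which it does so at any prescribed polynomial rate. We begin with a refinement of the H\"older inequality for Wick products. It implies that a sum of non singular summands acquires an approximate Gaussian component, of a size which does not depend on the dimension. We then prove the characterization and use it to remove the smoothness assumption from the theorem of Lanconelli and Stan: for a density with the right mean and covariance, $\cL\log\cL$ integrability gives $\cL^1$-convergence and $\cL\log^{3/2}\cL$ integrability gives the rate $1/\sqrt n$. Both classes are optimal. We conclude with a dimension independent Berry-Esseen bound in total variation.
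\end{abstract}

\section{Introduction}

Let $\{X_n\}_{n\geq1}$ be independent copies of a standardized random variable and set $S_n:=\frac{X_1+\cdots+X_n}{\sqrt n}$. A local limit theorem upgrades the weak convergence of $S_n$ to a convergence of densities. In finite dimension the $\cL^1$ theory is well understood. By Prokhorov (1952), convergence holds exactly when some $S_n$ has a non singular law. Sirazhdinov and Mamatov (1962) found the term of order $1/\sqrt n$, and Bally and Caramellino (2016) gave full expansions. Barron (1986) proved convergence in relative entropy, and Bobkov, et al.\ (2014) obtained on the real line a Berry-Esseen bound in total variation whose constant depends only on the entropy.

In infinite dimension Prokhorov's theorem fails, as shown by Bloznelis (2002); see Davydov (1992) for a substitute concerning functionals of $S_n$. The positive results that we know of are of two kinds. Rachev and Yukich (1989) obtained rates in total variation on Banach spaces, provided that the law of $X_1$ is already close to the limit. Lanconelli and Stan (2016) worked on an abstract Wiener space $(H,W,\mu)$ and assumed instead that $X_1$ contains an independent Gaussian component. They proved the rate $1/\sqrt n$ when the density of $X_1$ is orthogonal to the first two chaoses and has the form $\Gamma(\sqrt\alpha)f$, with $\alpha<1$, $0\leq f\in\cL^p(W,\mu)$ and $p>1$. Lanconelli (2016) extended this to certain other covariances, still with a Gaussian component.

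The aim of this paper is to find the exact conditions. Let $Z$ have law $\mu$ and be independent of $X_1$, and let $\omega(t)$ be the total variation norm of the difference between the laws of $tX_1+\sqrt{1-t^2}Z$ and $Z$. With no assumption on $X_1$, we show in Theorem \ref{main} that $S_n$ converges to $\mu$ in total variation if and only if
\[
\mbox{some $S_n$ is not singular with respect to $\mu$,}\qquad\mbox{and}\qquad \omega(t)=o(t^2)\mbox{ as }t\to0.
\]
For every $s>0$, the rate is $O(n^{-s})$ if and only if moreover $\omega(t)=O(t^{2+2s})$. It follows that the conclusion of Lanconelli and Stan holds with $\alpha=1$ and with $\cL^p$ replaced by $\cL\log^{3/2}\cL$. The main tool is Proposition \ref{smoothing}, according to which the Gaussian component assumed in the earlier papers is produced, up to a small error, by the summation itself.

Section 2 fixes the notation. Section 3 contains three preparatory propositions and the main theorem, followed by the optimal integrability conditions and by a Berry-Esseen bound, which we compare with the finite dimensional literature.

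\section{Framework}

We refer to Bogachev (1998) and Janson (1997) for the facts recalled here. Let $(H,W,\mu)$ be an abstract Wiener space, with $W$ separable. We write $|h|$ for the norm of $H$, $\delta(h)$ for the Wiener integral of $h$, and $\cE(h):=\exp\{\delta(h)-|h|^2/2\}$ for the density of the translate of $\mu$ by $h$. Densities are always probability densities with respect to $\mu$. The norm of $\cL^p=\cL^p(W,\mu)$ is $\Vert\cdot\Vert_p$. Functions may be complex valued, and the inner product $(\cdot,\cdot)$ of $\cL^2$ is linear in its first argument. The letters $C,c$ stand for positive absolute constants, which may change from line to line.

Let $J_k$ be the projection onto the $k$-th Wiener chaos, $J_{>k}:=\sum_{j>k}J_j$ and $\Gamma(t):=\sum_kt^kJ_k$. For $|t|\leq1$ the operator $\Gamma(t)$ is a contraction on every $\cL^p$, and by Nelson (1973)
\begin{equation}\label{nelson}
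\Vert\Gamma(\sqrt{p-1})f\Vert_2\leq\Vert f\Vert_p,\qquad1<p\leq2.
\end{equation}
If $X$ has law $\nu$, we denote by $\Gamma(t)\nu$ the law of $tX+\sqrt{1-t^2}Z$, with $Z$ as above. The two notations agree when $\nu$ has a density.

The Wick product $\diamond$ is commutative and associative, adds the orders of chaoses, and satisfies $\Gamma(t)(f\diamond g)=\Gamma(t)f\diamond\Gamma(t)g$. For $s^2+t^2=1$ one has
\begin{equation}\label{wick}
\int(\Gamma(s)f\diamond\Gamma(t)g)\,\Phi\,d\mu=\iint f(x)g(y)\Phi(sx+ty)\,d\mu(x)d\mu(y);
\end{equation}
see Proposition 3.1 of Lanconelli and Stan (2016). Thus this product is a conditional expectation of $f\otimes g$, and it obeys the H\"older inequality (Da Pelo, et al.\ (2011))
\begin{equation}\label{holder}
\Vert\Gamma(s)f\diamond\Gamma(t)g\Vert_2\leq\Vert f\Vert_2\Vert g\Vert_2.
\end{equation}
We put $f^{(n)}:=(\Gamma(n^{-1/2})f)^{\diamond n}$. If $f$ is the density of $X_1$, then $f^{(n)}$ is the density of $S_n$.

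For $z=a+ib$, with $a,b\in H$, the \emph{coherent vector} $e_z$ is the normalized complex exponential
\[
e_z:=\exp\{\delta(a)-|a|^2+i\delta(b)-i\langle a,b\rangle_H\}.
\]
It satisfies $\Vert J_ke_z\Vert_2^2=e^{-|z|^2}|z|^{2k}/k!$, where $|z|^2=|a|^2+|b|^2$. We set
\[
\Vert\psi\Vert_*:=\sup_z|(\psi,e_z)|\leq\Vert\psi\Vert_2.
\]

Finally, $\Vert\cdot\Vert$ is the total variation norm of measures, so that $\Vert f\mu\Vert=\Vert f\Vert_1$, and $\gamma_s$ is the law of $\sqrt sZ$. If $\nu$ is the law of $X_1$ and $\nu_n$ that of $S_n$, we write
\[
\Delta_n:=\Vert\nu_n-\mu\Vert=\Vert\nu^{*n}-\gamma_n\Vert,\qquad\omega(t):=\Vert\Gamma(t)\nu-\mu\Vert,\qquad\theta:=1-\tfrac12\Vert\nu-\mu\Vert.
\]
We call $\theta$ the \emph{overlap} of $\nu$. It is the mass of $\nu\wedge\mu$, and it is positive exactly when $\nu$ and $\mu$ are not mutually singular.

\section{Main result}

Our first proposition says that, when $s$ is small, the norm $\Vert f\Vert_2$ in (\ref{holder}) can almost be replaced by $\Vert f\Vert_*$, uniformly in the dimension. The first step of the proof is a quantitative form of the principle that only coherent states factorize under a rotation of two modes (Aharonov, et al.\ (1966)). The other steps adapt the conditioning argument used for quantum de Finetti theorems (Brand\~ao and Harrow (2017)).

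\begin{proposition}\label{refined}
For all $\psi,G\in\cL^2$ and every integer $m\geq1$,
\[
\big\Vert\Gamma(m^{-1/2})\psi\diamond\Gamma(\sqrt{1-1/m})G\big\Vert_2^2\leq\big(\Vert\psi\Vert_*^2+Cm^{-1/8}\Vert\psi\Vert_2^2\big)\Vert G\Vert_2^2.
\]
\end{proposition}

\begin{proof}
By (\ref{holder}) and density we may assume that $m\geq4$, that $W=\mathbb R^d$, and that $\psi$ and $G$ are polynomials of norm one. Let $\mathcal P\subset\cL^2$ be the space of polynomials of degree at most $L$, with $L\geq1$ so large that it contains $\psi$, $G$ and the product to be estimated. Let $\mathcal C_j\subset\mathcal P^{\otimes j}$ be the space of functions $\Phi((x_1+\cdots+x_j)/\sqrt j)$, $\Phi\in\mathcal P$. For an operator $\mathsf A$ on $\mathcal P$, let $\mathsf A^{[i]}$ be its action on the variable $x_i$. To a unit vector $\Psi\in\mathcal C_j$ we attach the positive operator $\sigma_\Psi$ on $\mathcal P$, of trace one, defined by
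\[
\tr(\sigma_\Psi\mathsf A)=(\mathsf A^{[1]}\Psi,\Psi)\qquad\mbox{for all }\mathsf A.
\]
Let $\lambda_1\geq\lambda_2$ be its two largest eigenvalues. Since $(\sigma_\Psi\psi,\psi)$ is the squared norm of $\int\Psi(x_1,\cdot)\overline{\psi(x_1)}d\mu(x_1)$, by (\ref{wick}) and duality it suffices to prove
\begin{equation}\label{goal}
(\sigma_\Psi\psi,\psi)\leq\Vert\psi\Vert_*^2+Cm^{-1/8}\qquad\mbox{for every unit }\Psi\in\mathcal C_m.
\end{equation}

\emph{Step 1.} We claim that for $j\geq2$ and every unit $\Psi\in\mathcal C_j$,
\begin{equation}\label{rigid}
(\sigma_\Psi\psi,\psi)\leq\Vert\psi\Vert_*^2+C(\tau+q),\qquad\tau:=(j-1)^{-1/2},\quad q:=(\lambda_1\lambda_2)^{1/4}.
\end{equation}
This is clear if $\lambda_1\leq2q$, so assume $\lambda_1>2q$. Regard $\Psi$ as a function of the independent standard Gaussian variables $x=x_1$ and $y=\tau(x_2+\cdots+x_j)$. Then $\nabla_x\Psi=\tau\nabla_y\Psi$. The singular value decomposition gives
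\[
\Psi=\sqrt{\lambda_1}\,v\otimes u+\Psi',\qquad\Vert v\Vert_2=\Vert u\Vert_2=1,\quad\Psi'\in v^\perp\otimes u^\perp.
\]
The integral operator $T$ with kernel $\Psi'$ has operator norm $\sqrt{\lambda_2}$ and Hilbert-Schmidt norm at most one. Put $\alpha_i:=(\partial_iv,v)$ and $\alpha_i':=(\partial_iu,u)$. Pairing $\nabla_x\Psi=\tau\nabla_y\Psi$ with $v\otimes u$ gives $\alpha=\tau\alpha'$. Hence for $\xi\in\mathbb C^d$ the operators
\[
\mathsf D_\xi:=\sum_i\xi_i(\partial_{x_i}-\alpha_i),\qquad\mathsf D'_\xi:=\sum_i\xi_i(\partial_{y_i}-\alpha'_i),
\]
where $i$ now runs over the coordinates of $x$ and $y$, satisfy $\mathsf D_\xi\Psi=\tau\mathsf D'_\xi\Psi$. Pair this identity with $u$ in the variable $y$, and separately with $v$ in the variable $x$. As $(\mathsf D_\xi v,v)=(\mathsf D'_\xi u,u)=0$, we get
\begin{equation}\label{pair}
\sqrt{\lambda_1}\,\mathsf D_\xi v=\tau\,T\big(\overline{\mathsf D_\xi'^{\,*}u}\big),\qquad\tau\sqrt{\lambda_1}\,\mathsf D'_\xi u=T^{\top}\big(\overline{\mathsf D_\xi^*v}\big),
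\end{equation}
with adjoints taken in $\cL^2$. Let $N:=\sum_i\Vert(\partial_i-\alpha_i)v\Vert_2^2$. The commutation relations $[\partial_i,\partial_k^*]=\delta_{ik}$ yield
\[
\Vert\mathsf D_\xi^*v\Vert_2^2=|\xi|^2+\Vert\mathsf D_\xi v\Vert_2^2\leq(1+N)|\xi|^2.
\]
The same relations and the second identity in (\ref{pair}) then give
\[
\tau^2\Vert\mathsf D_\xi'^{\,*}u\Vert_2^2=\tau^2|\xi|^2+\tau^2\Vert\mathsf D'_\xi u\Vert_2^2\leq\Big(\tau^2+\frac{\lambda_2}{\lambda_1}(1+N)\Big)|\xi|^2.
\]
Both sides of the first identity in (\ref{pair}) are linear maps of $\xi$. Taking their Hilbert-Schmidt norms we obtain
\[
\lambda_1N\leq\tau^2+\frac{\lambda_2}{\lambda_1}(1+N).
\]
Now $\lambda_2/\lambda_1=q^4/\lambda_1^2\leq q^2/4\leq\lambda_1/2$, so $\lambda_1N\leq2\tau^2+q^2$. The measure $|e_\alpha|^2\mu$ is a translate of $\mu$, and its Poincar\'e inequality, applied to $v/e_\alpha$, reads $1-|(v,e_\alpha)|^2\leq N$. Therefore $|(\psi,v)|\leq\Vert\psi\Vert_*+\sqrt N$ and
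\[
(\sigma_\Psi\psi,\psi)\leq\lambda_1|(\psi,v)|^2+\lambda_2\leq\big(\Vert\psi\Vert_*+\sqrt{\lambda_1N}\big)^2+q^2,
\]
which proves (\ref{rigid}).

\emph{Step 2.} Let $j\geq3$. Expanding a unit $\Psi\in\mathcal C_j$ in its last variable along an orthonormal basis $(b_k)$ of $\mathcal P$, we get $\Psi=\sum_k\sqrt{p_k}\,\Psi_k\otimes b_k$. Here the $\Psi_k$ are unit vectors of $\mathcal C_{j-1}$, $\sum_kp_k=1$ and $\sigma_\Psi=\sum_kp_k\sigma_{\Psi_k}$. We claim that for some basis
\begin{equation}\label{split}
V:=\sum_kp_k\Vert\sigma_{\Psi_k}-\sigma_\Psi\Vert_{HS}^2\geq(\lambda_1\lambda_2)^2/9.
\end{equation}
Consider the bilinear form
\[
\Lambda(\mathsf A,\mathsf B):=(\mathsf A^{[1]}\mathsf B^{[j]}\Psi,\Psi)-\tr(\sigma_\Psi\mathsf A)\tr(\sigma_\Psi\mathsf B).
\]
If $\mathsf B$ is a Hermitian contraction with eigenbasis $(b_k)$, then
\[
|\Lambda(\mathsf A,\mathsf B)|=\Big|\sum_kp_k(\mathsf Bb_k,b_k)\tr\big((\sigma_{\Psi_k}-\sigma_\Psi)\mathsf A\big)\Big|\leq\sqrt V\,\Vert\mathsf A\Vert_{HS}.
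\]
Let $v_1,v_2$ be orthonormal eigenvectors for $\lambda_1,\lambda_2$ and let $\mathsf E_{rs}:=(\cdot,v_s)v_r$. Since $\Psi$ is symmetric, $\mathsf E_{11}^{[1]}\mathsf E_{22}^{[j]}\Psi=\mathsf E_{12}^{[1]}\mathsf E_{21}^{[j]}\Psi$, whence
\[
\lambda_1\lambda_2=\Lambda(\mathsf E_{12},\mathsf E_{21})-\Lambda(\mathsf E_{11},\mathsf E_{22}).
\]
Write $\mathsf E_{21}=\mathsf B_1+i\mathsf B_2$ with $\mathsf B_1,\mathsf B_2$ Hermitian contractions. Then an eigenbasis of one of $\mathsf B_1$, $\mathsf B_2$, $\mathsf E_{22}$ satisfies (\ref{split}).

\emph{Step 3.} Start from a unit $\Psi\in\mathcal C_m$, choose a basis as in Step 2, move to $\Psi_k$ with probability $p_k$, and repeat, for a total of $\lfloor m/2\rfloor$ moves. The corresponding operators form a martingale in the Hilbert-Schmidt unit ball, so the expected squared increments add up to at most one. By (\ref{split}) there is a deterministic time, smaller than $\lfloor m/2\rfloor$, at which $E[(\lambda_1\lambda_2)^2]\leq9/\lfloor m/2\rfloor$, and hence $E[q]\leq Cm^{-1/8}$. Taking expectations in (\ref{rigid}) at that time gives (\ref{goal}).
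\end{proof}

We use this inequality to find a first, very small, Gaussian component.

\begin{proposition}\label{seed}
There is an absolute constant $K_0$ with the following property. Let $K\geq K_0$ be an integer, $m:=K^{25}$ and $s:=K^{-126}$. For every density $g\leq K$ there are probability measures $\eta$ and $\pi$ on $W$ such that
\[
\eta\leq K^{28}g\mu\qquad\mbox{and}\qquad\Vert\eta^{*m}-\pi*\gamma_s\Vert\leq8/K.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: tilting.} For $a\in H$ let $F(a):=(g,e_a)=e^{-|a|^2/2}(g,\cE(a))$. Then $F(0)=1$ and $F(a)\leq Ke^{-|a|^2/2}$. If $a_j\to a$ weakly in $H$, then $\cE(a_j)\to\cE(a)$ weakly in $\cL^2$, so $F$ is weakly sequentially upper semicontinuous. It therefore attains its maximum at some $a_0$, with $|a_0|^2\leq2\log K$. By the Cameron-Martin formula, the map $u\mapsto u(\cdot+2a_0)e_{-a_0}$ is unitary and sends $e_{a+a_0}$ to $e_a$. Consequently
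\[
\psi:=g(\cdot+2a_0)\,e_{-a_0}/F(a_0)
\]
satisfies $\Vert\psi\Vert_2^2\leq K$ and $(\psi,e_a)=F(a+a_0)/F(a_0)\leq1$ for all $a\in H$. In particular $\psi$ is a density. The translate of $\psi\mu$ by $2a_0$ is $\eta_0:=ge_{a_0}\mu/F(a_0)$.

\emph{Step 2: a gap at infinity.} We claim that
\begin{equation}\label{gap}
|(\psi,e_z)|\leq1-cK^{-2}\qquad\mbox{for }|z|\geq K^3.
\end{equation}
Let $z=a+ib$. If $|b|<1$, then $|(\psi,e_z)|\leq(\psi,e_a)\leq Ke^{-|a+a_0|^2/2}\leq1/2$. If $|b|\geq1$, choose a real $\vartheta$ with $|(\psi,e_z)|=\int\psi e_a\cos(\delta(b)-\vartheta)d\mu$. Let $B$ be the set where $\delta(b)-\vartheta$ lies within $r:=1/(8K)$ of $2\pi\mathbb Z$. Under $e_a^2\mu$ the variable $\delta(b)$ is Gaussian with variance at least one, so its density modulo $2\pi$ is at most one. By the Cauchy-Schwarz inequality, $\int_B\psi e_ad\mu\leq\sqrt{2rK}=1/2$. Hence $|(\psi,e_z)|\leq\cos r+(1-\cos r)/2$, and (\ref{gap}) follows.

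\emph{Step 3: the high chaoses of $\psi^{(m)}$.} Let $\chi$ equal $0$ on $[0,K^3]$ and $1$ on $[2K^3,\infty[$, and be affine in between. Put $\phi:=\sum_k\chi(\sqrt k)J_k\psi$. Both $\phi$ and $\psi-\phi$ have $\cL^2$ norm at most $\sqrt K$, and $\psi-\phi$ has no chaos of order above $M:=4K^6$. A Poisson variable $N$ of mean $|z|^2$ satisfies $E[(\sqrt N-|z|)^2]\leq1$. As $\chi$ is $K^{-3}$-Lipschitz, this gives
\[
|(\phi,e_z)-\chi(|z|)(\psi,e_z)|\leq K^{-3}\Vert\psi\Vert_2\leq K^{-5/2}.
\]
Thus $\Vert\phi\Vert_*\leq1-cK^{-2}$ for large $K$. Applying Proposition \ref{refined} successively to $\phi^{(j)}=\Gamma(j^{-1/2})\phi\diamond\Gamma(\sqrt{1-1/j})\phi^{(j-1)}$, with $\phi^{(0)}=1$, we find
\[
\Vert\phi^{(m)}\Vert_2^2\leq\prod_{j=1}^m\big(1-cK^{-2}+CKj^{-1/8}\big)\leq\exp\{-cK^{23}+CK^{23-1/8}\}\leq K^{-2}.
\]
By telescoping and (\ref{holder}), $\psi^{(m)}-\phi^{(m)}$ is a sum of $m$ terms of the form
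\[
\Gamma(m^{-1/2})(\psi-\phi)\diamond\Gamma(\sqrt{1-1/m})G,\qquad\Vert G\Vert_2\leq K^{(m-1)/2}.
\]
Let $L:=m^3$. Only $J_{>L-M}G$ contributes to the chaoses of order above $L$ of such a term. Write
\[
\Gamma(m^{-1/2})=\Gamma((2m)^{-1/2})\Gamma(\sqrt2),\qquad\Gamma(\sqrt{1-1/m})=\Gamma(\sqrt{1-1/(2m)})\Gamma(t),
\]
where $0\leq t\leq e^{-1/(4m)}$, and use (\ref{holder}) again. For large $K$ we obtain
\begin{equation}\label{high}
\Vert J_{>L}\psi^{(m)}\Vert_2\leq K^{-1}+m\,2^{M/2}K^{m/2}e^{-(L-M)/(4m)}\leq2/K.
\end{equation}

\emph{Step 4: conclusion.} The function $P:=\psi^{(m)}-J_{>L}\psi^{(m)}$ has $\Vert P\Vert_1\leq2$. For real $u$ with $|u|\leq1$, the map $\rho\mapsto(\Gamma(\rho)P,u)$ is a polynomial of degree at most $L$, bounded by $2$ on $[-1,1]$. By Markov's inequality for polynomials, its derivative is bounded there by $2L^2$. With $\rho:=1-1/(KL^2)$, this and (\ref{high}) give
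\[
\Vert\psi^{(m)}-\Gamma(\rho)\psi^{(m)}\Vert_1\leq6/K.
\]
The measure $(\Gamma(\rho)\psi^{(m)})\mu$ has $\gamma_{1-\rho^2}$ as a convolution factor, and $m(1-\rho^2)\geq s$. Dilating by $\sqrt m$ and translating by $2ma_0$, we get a probability measure $\pi$ with $\Vert\eta_0^{*m}-\pi*\gamma_s\Vert\leq6/K$.

Finally, $\eta_0(e_{a_0}>K^{27})\leq K^{-26}\Vert e_{a_0}\Vert_2^2=K^{-26}$. Let $\eta$ be $\eta_0$ conditioned on $\{e_{a_0}\leq K^{27}\}$. Then $\eta\leq2K^{27}g\mu$ and $\Vert\eta^{*m}-\eta_0^{*m}\Vert\leq2mK^{-26}=2/K$.
\end{proof}

Next we add up many of these small components. The point is that the errors do not accumulate.

\begin{proposition}\label{smoothing}
There is an absolute constant $A_0$ with the following property. Let $\nu$ have overlap $\theta>0$, let $0<\eps\leq1/2$ and put $\kappa:=(\theta\eps)^{A_0}$. Then for every $n\geq1/\kappa$ there is a probability measure $\pi_n$ on $W$ such that
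\[
\Vert\nu^{*n}-\pi_n*\gamma_{\kappa n}\Vert\leq\eps.
\]
\end{proposition}

\begin{proof}
For $0<\varrho\leq1/10$, call a density $g$ \emph{$\varrho$-flat} if $J_1g=0$, $\Vert J_2g\Vert_2\leq\varrho$ and $\Vert J_{>2}g\Vert_2\leq\varrho$. If $1+u_1$ and $1+u_2$ are $\varrho$-flat and $\Gamma=\Gamma(2^{-1/2})$, then so is
\[
\Gamma(1+u_1)\diamond\Gamma(1+u_2)=1+\Gamma(u_1+u_2)+\Gamma u_1\diamond\Gamma u_2.
\]
Indeed, the last term lies in the chaoses of order at least four and has norm at most $2\varrho^2$. So the second chaos has norm at most $\varrho$, and the higher ones have total norm at most $\varrho/\sqrt2+2\varrho^2\leq\varrho$. By induction, if $N$ is a power of two, the normalized sum of $N$ independent variables with $\varrho$-flat densities has a law within $2\varrho$ of $\mu$.

Let $K\geq1/\theta$ be an integer larger than a suitable absolute constant. Write $\nu\wedge\mu=\theta g\mu$. Then $g$ is a density bounded by $K$; let $m,s,\eta,\pi$ be given by Proposition \ref{seed}. We have $\nu\geq K^{-29}\eta$, and $\eta^{*m}\geq u\cdot(\pi*\gamma_s)$ for a Borel function $0\leq u\leq1$ with $\int(1-u)\,d(\pi*\gamma_s)\leq4/K$. Put
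\[
u_y(w):=u(y+\sqrt s\,w),\qquad c_y:=\int u_y\,d\mu.
\]
The set of $y$ with $c_y\geq1-8/K$ has $\pi$-measure at least $1/2$. For such $y$ define $h_y\in H$ by $J_1u_y=c_y\delta(h_y)$, so that $|h_y|\leq2\Vert1-u_y\Vert_2\leq CK^{-1/2}$. After centering, the measure $c_y^{-1}u_y\mu$ has density
\[
g_y:=c_y^{-1}u_y(\cdot+h_y)\,\cE(-h_y).
\]
The Cauchy-Schwarz inequality and the Cameron-Martin formula give
\[
\big\Vert(1-u_y(\cdot+h_y))\cE(-h_y)\big\Vert_2^2\leq(1-c_y)^{1/2}\Vert\cE(-h_y)\Vert_3^{3/2}\leq CK^{-1/2}.
\]
Since also $\Vert\cE(-h_y)-1\Vert_2\leq CK^{-1/2}$, the density $g_y$ is $\varrho$-flat with $\varrho=CK^{-1/4}$. We conclude that $\eta^{*m}\geq\lambda/4$, where the probability measure $\lambda$ is a mixture over $y$ of the laws of $y+\sqrt s\,h_y+\sqrt s\,V_y$, with $V_y$ of density $g_y$. Conditioning on the mixing variables, we see that whenever $N$ is a power of two there is a probability measure $\pi'$ with
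\[
\Vert\lambda^{*N}-\pi'*\gamma_{sN}\Vert\leq2\varrho.
\]

Now let $n\geq K^{55}$. Each of the $n$ summands is drawn from $\eta$ with probability $K^{-29}$, independently. Group those so drawn into blocks of length $m=K^{25}$. The sum of each block is drawn from $\lambda$ with probability $1/4$, independently. By Chebyshev's inequality, outside an event of probability $C/K$ at least $nK^{-54}/32$ blocks are drawn from $\lambda$. Fix a power of two $N$ between $nK^{-55}$ and $nK^{-54}/32$. Then $\nu^{*n}$ is within $C/K$ of the convolution of $\lambda^{*N}$ with a probability measure. Since $sN\geq nK^{-181}$, it is within $CK^{-1/4}$ of the convolution of $\gamma_{nK^{-181}}$ with a probability measure. It remains to take $K=\lceil C(\theta\eps)^{-4}\rceil$, and $A_0$ such that $K^{181}\leq(\theta\eps)^{-A_0}$; this is possible because $\theta\eps\leq1/2$.
\end{proof}

We can now state the main theorem. We say that $\nu$ satisfies \emph{Prokhorov's condition} if, for some $n$, the measures $\nu_n$ and $\mu$ are not mutually singular.

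\begin{theorem}\label{main}
Let $\{X_n\}_{n\geq1}$ be independent $W$-valued random variables with an arbitrary common law $\nu$.
\begin{itemize}
\item[(i)] $\Delta_n\to0$ if and only if $\nu$ satisfies Prokhorov's condition and $\omega(t)=o(t^2)$ as $t\downarrow0$.
\item[(ii)] Let $(\eps_n)$ be a positive non increasing sequence with $\eps_n\to0$ and $\sup_n\eps_n/\eps_{2n}<\infty$. Then $\Delta_n=O(\eps_n)$ if and only if $\nu$ satisfies Prokhorov's condition and $n\,\omega(n^{-1/2})=O(\eps_n)$. In this case
\begin{equation}\label{expansion}
\big\Vert\nu_n-\mu-n\big(\Gamma(n^{-1/2})\nu-\mu\big)\big\Vert=O(\eps_n^2),
\end{equation}
and in particular $\Delta_n=n\,\omega(n^{-1/2})+O(\eps_n^2)$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\nu$ has a density $f$, Prokhorov's condition is automatic and $\omega(t)=\Vert\Gamma(t)f-1\Vert_1$. For $f\in\cL^2$ the condition $\omega(t)=o(t^2)$ means $J_1f=J_2f=0$, which is the necessary condition found by Lanconelli and Stan (2016). For general $f$ it is strictly stronger than having the mean and covariance of $\mu$; see Proposition \ref{sharp}.
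\end{remark}

\begin{remark}
The telescoping estimate for $D_k$ below is the one used by Lanconelli and Stan (2016), and recursions such as (\ref{quadratic}) belong to the method of smoothing metrics of Rachev and Yukich (1989). Such a recursion is useful only once $\Delta_n$ is known to be small. This information is supplied by Proposition \ref{smoothing}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We write convolution as a product and set
\[
D_n:=\nu^n-\gamma_n,\qquad R_n:=D_n-nD_1\gamma_{n-1},\qquad\zeta(s):=\Vert D_1\gamma_s\Vert=\omega\big((1+s)^{-1/2}\big).
\]
The function $\zeta$ is non increasing. With $y(s):=s\zeta(s)$, the conditions on $\omega$ in (i) and (ii) are equivalent to $y(s)\to0$ and $y(s)=O(\eps_{\lfloor s\rfloor})$ respectively, as $s\to\infty$. Moreover $\Delta_n=\Vert D_n\Vert$, and the left hand side of (\ref{expansion}) is $\Vert R_n\Vert$. From
\[
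D_k=D_1\sum_{i=0}^{k-1}\nu^i\gamma_{k-1-i},\qquad R_k=D_1\sum_{i=0}^{k-1}D_i\gamma_{k-1-i}
\]
we obtain
\begin{equation}\label{tele}
\Vert D_k\gamma_s\Vert\leq k\zeta(s),\qquad\Vert R_k\gamma_{2s}\Vert\leq\tfrac12k^2\zeta(s)^2.
\end{equation}

\emph{Sufficiency.} For $n\geq2$ let $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$. We have
\[
D_n=D_k\nu^l+\gamma_kD_l=D_kD_l+D_k\gamma_l+\gamma_kD_l.
\]
If $\Vert\nu^l-\pi_l\gamma_{\kappa l}\Vert\leq\eps$ for a probability measure $\pi_l$, the first expression and (\ref{tele}) give
\begin{equation}\label{linear}
\Delta_n\leq\eps\Delta_k+k\zeta(\kappa l)+l\zeta(k).
\end{equation}
The second expression always gives
\begin{equation}\label{quadratic}
\Delta_n\leq\Delta_k\Delta_l+k\zeta(l)+l\zeta(k).
\end{equation}
Suppose that $\nu_{n_0}$ has positive overlap. Apply Proposition \ref{smoothing} to it, dilate by $\sqrt{n_0}$, and absorb the fewer than $n_0$ remaining summands into $\pi_l$. This shows that (\ref{linear}) holds for all large $n$, with $\eps=1/2$ and some fixed $\kappa>0$. If $y(s)\to0$, we get $\limsup\Delta_n\leq\frac12\limsup\Delta_n$, so $\Delta_n\to0$.

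If moreover $y(s)=O(\eps_{\lfloor s\rfloor})$, then (\ref{quadratic}) and the doubling property of $(\eps_n)$ give
\[
\Delta_n/\eps_n\leq o(1)\,\Delta_l/\eps_l+O(1).
\]
Hence $\Delta_n/\eps_n$ is bounded. Since $R_n=D_kD_l+R_k\gamma_l+\gamma_kR_l$, the estimate (\ref{expansion}) now follows from (\ref{tele}).

\emph{Necessity.} Suppose that $\Delta_n\to0$. Prokhorov's condition is then obvious. The identity $D_1\gamma_n=D_{n+1}-\nu D_n$ shows that $\zeta(s)\to0$. For an integer $1\leq k\leq s$ we have $kD_1\gamma_{k-1+2s}=D_k\gamma_{2s}-R_k\gamma_{2s}$, and so
\begin{equation}\label{landau}
\zeta(3s)\leq\frac{\Delta_k}{k}+\frac k2\,\zeta(s)^2.
\end{equation}
Choose $k=\lfloor\min\{s,1/(9\zeta(s))\}\rfloor$, which tends to infinity with $s$. For large $s$ we get
\[
y(3s)\leq6\Delta_k+\big(54\Delta_k+\tfrac16\big)y(s)\leq o(1)+\tfrac12y(s).
\]
As $y$ is locally bounded, it follows first that $y$ is bounded and then that $y(s)\to0$.

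If moreover $\Delta_n=O(\eps_n)$, take $k=\lfloor s\rfloor$ in (\ref{landau}) to get $y(3s)\leq6\Delta_{\lfloor s\rfloor}+\frac32y(s)^2$. The locally bounded function $\tilde y(s):=y(s)/\eps_{\lfloor s\rfloor}$ on $[1,\infty[$ thus satisfies $\tilde y(3s)\leq O(1)+o(1)\tilde y(s)$, and is therefore bounded.
\end{proof}

\subsection{The absolutely continuous case: optimal integrability conditions}

For a density $f$ put
\[
M_r(f):=\int f\log^r(e+f)\,d\mu.
\]
This is finite for every $r$ if $f\in\cL^p$ for some $p>1$. We shall see that $J_kf$ is well defined in $\cL^2$ when $M_r(f)<\infty$ and $k\leq2r\leq3$. The next result contains the main theorem of Lanconelli and Stan (2016).

\begin{theorem}\label{orlicz}
Let $1\leq r\leq3/2$. Suppose that $X_1$ has a density $f$ with $M_r(f)<\infty$ and $J_1f=J_2f=0$. If $r<3/2$, then $\Vert f^{(n)}-1\Vert_1=o(n^{1-r})$. If $r=3/2$, then
\[
\sqrt n\,(f^{(n)}-1)\longrightarrow J_3f\qquad\mbox{in }\cL^1.
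\]
\end{theorem}

\begin{proof}
We start with the standard hypercontractive estimate for indicator functions. Let $\mu(B)=\alpha>0$ and $\ell:=\log(e/\alpha)$. Inequality (\ref{nelson}) with $p=1+1/\ell$ gives
\begin{equation}\label{level}
\sum_{k\geq0}\ell^{-k}\Vert J_k1_B\Vert_2^2\leq\alpha^{2/p}\leq e^2\alpha^2.
\end{equation}
Let $Q_t:=\Gamma(t)-J_0-tJ_1-t^2J_2$. If $t^2\ell\leq1$, then (\ref{level}) yields $\Vert Q_t1_B\Vert_2\leq e\alpha(t^2\ell)^{3/2}$. If $t^2\ell>1$, estimating the four terms separately yields $\Vert Q_t1_B\Vert_1\leq C\alpha t^2\ell$. In both cases
\begin{equation}\label{dominate}
\Vert Q_t1_B\Vert_1\leq C\alpha\ell^rt^{2r}.
\end{equation}
Write $f=\int_0^\infty1_{\{f>x\}}dx$, and let $\alpha(x)$ and $\ell(x)$ correspond to the set $\{f>x\}$. Where $\alpha(x)\geq(e+x)^{-2}$ we have $\ell(x)\leq3\log(e+x)$. Elsewhere $\alpha\ell^r\leq C\alpha^{3/4}\leq C(e+x)^{-3/2}$. By Fubini's theorem,
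\[
\int_0^\infty\alpha(x)\ell(x)^rdx\leq CM_r(f).
\]
Hence $J_kf:=\int_0^\infty J_k1_{\{f>x\}}dx$ converges in $\cL^2$ for $k\leq2r$. For $P$ in the $k$-th chaos, H\"older's inequality and hypercontractivity give $\int_B|P|d\mu\leq C\alpha\ell^{k/2}\Vert P\Vert_2$, so $fP$ is integrable and $\int fP\,d\mu=\int(J_kf)P\,d\mu$. In particular $J_1f=J_2f=0$ says that $X_1$ has the mean and covariance of $\mu$.

Under this assumption $\Gamma(t)f-1=\int_0^\infty Q_t1_{\{f>x\}}dx$, and (\ref{dominate}) gives
\begin{equation}\label{omega}
\omega(t)\leq CM_r(f)\,t^{2r}.
\end{equation}
By dominated convergence, $t^{-2r}(\Gamma(t)f-1)$ tends in $\cL^1$ to $0$ if $r<3/2$, and to $J_3f$ if $r=3/2$. For $r=1$ we conclude by Theorem \ref{main}(i), and for $r>1$ by (\ref{expansion}) with $\eps_n=n^{1-r}$.
\end{proof}

The conditions on the first two chaoses only serve to identify the limit. The following corollary removes both the smoothing and the restrictions on the covariance in Lanconelli (2016).

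\begin{corollary}
Let $1\leq r\leq3/2$ and let $X_1$ have any density $f$ with $M_r(f)<\infty$. Then $X_1$ has a mean $h\in H$, and the law of $S_n-\sqrt n\,h$ converges in total variation to the centered Gaussian measure with the covariance of $X_1$. The rate is $o(n^{1-r})$ if $r<3/2$ and $O(n^{-1/2})$ if $r=3/2$.
\end{corollary}

\begin{proof}
Since $J_1f,J_2f\in\cL^2$, the mean belongs to $H$ and the covariance is $I+\Sigma$, with $\Sigma$ a Hilbert-Schmidt operator on $H$. A non zero Wiener integral has no atoms under $f\mu$, so $I+\Sigma$ is injective, hence invertible. By the Feldman-H\'ajek theorem, the Gaussian measure with this mean and covariance is $e^Q\mu$, with $Q$ in the sum of the chaoses of order at most two (see Bogachev (1998), Chapter 6). Thus $e^{a|Q|}\in\cL^1$ for some $a>0$. Splitting according to whether $f\geq e^{a|Q|/2}$, we get $\int f|Q|^rd\mu<\infty$. Therefore $\int f\log^r(e+fe^{-Q})d\mu<\infty$. After translating by $-h$, we may apply Theorem \ref{orlicz} with the new Gaussian measure as reference.
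\end{proof}

None of the integrability conditions in Theorem \ref{orlicz} can be lowered. The case $r=1$ below locates the failure of Prokhorov's theorem, first observed by Bloznelis (2002), just beyond $\cL\log\cL$.

\begin{proposition}\label{sharp}
Let $\dim H=\infty$ and $1\leq r\leq3/2$. Let $U\geq0$ be non decreasing on $[0,\infty[$, with $U(x)=o(\log^rx)$ at infinity. There is a density $f$, having the mean and covariance of $\mu$, such that $\int fU(f)d\mu<\infty$ and
\[
\Delta_n\not\to0\quad\mbox{if }r=1,\qquad\qquad\limsup_nn^{r-1}\Delta_n=\infty\quad\mbox{if }r>1.
\]
\end{proposition}

\begin{proof}
Take disjoint subsets $B_k$, $k\geq2$, of an orthonormal basis of $H$, with $k^{10}$ elements each. For small $t_k\in\,]0,1[$ to be chosen, set
\[
a_k:=\frac k{t_k},\qquad p_k:=kt_k^{2r},\qquad p_0:=1-\sum_{k\geq2}p_k\geq\frac12,\qquad s_k:=\frac{p_ka_k^2}{p_0k^{10}}\leq2k^{-7}.
\]
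Let $g_k$ be the average of the functions $\cE(\pm a_kh)$, $h\in B_k$. Let $g_0$ be the density of the Gaussian measure obtained from $\mu$ by lowering the variance of $\delta(h)$ to $1-s_k$ for all $h\in B_k$ and all $k$. It exists, and $\Vert g_0\Vert_2^2=\prod_k(1-s_k^2)^{-k^{10}/2}\leq C$. By the choice of $s_k$, the density
\[
f:=p_0g_0+\sum_{k\geq2}p_kg_k
\]
has the mean and covariance of $\mu$.

The functions $g_k$, $k\geq2$, are independent under $\mu$, and $\Vert g_k\Vert_2^2\leq e^{a_k^2}$. Hence $\int fg_kd\mu\leq Ce^{a_k^2}$, and the set $\{\log f>a_k^2+x\}$ has $g_k\mu$-measure at most $Ce^{-x}$. It follows that $\int U(f)g_kd\mu=o(a_k^{2r})$ as $a_k\to\infty$, uniformly in the other parameters. Since $p_ka_k^{2r}=k^{1+2r}$, we can take each $t_k$ so small that $p_k\int U(f)g_kd\mu\leq2^{-k}$. Also $U(f)\in\cL^2$, so $\int U(f)g_0d\mu<\infty$. Thus $\int fU(f)d\mu<\infty$.

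The conditional expectation of $\Gamma(t_k)f-1$ given $\{\delta(h):h\in B_k\}$ equals
\[
p_k(\Gamma(t_k)g_k-1)+p_0(\tilde g_k-1),
\]
where $\tilde g_k$ lowers the variance of these coordinates to $1-t_k^2s_k$. The second term has $\cL^2$ norm at most $Cp_0k^5t_k^2s_k=Cp_kk^{-3}$. Under $\Gamma(t_k)g_k$ one coordinate is shifted by $\pm k$. The event $\{\max_{h\in B_k}|\delta(h)|>k/2\}$ then has probability tending to one, while its $\mu$-measure tends to zero. So $\Vert\Gamma(t_k)g_k-1\Vert_1\to2$, and $\omega(t_k)\geq p_k=kt_k^{2r}$ for large $k$. The necessity part of Theorem \ref{main} completes the proof.
\end{proof}

\subsection{The finite dimensional case: a dimension independent Berry-Esseen bound}

Because the constants in Proposition \ref{smoothing} depend only on the overlap, our argument also gives a bound for every $n$. It holds on any abstract Wiener space, and in particular on $\mathbb R^d$ uniformly in $d$. Put
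\[
\beta:=\sup_{0<t\leq1}t^{-3}\omega(t),
\]
which is a version of the third order smoothing metric of Rachev and Yukich (1989).

\begin{theorem}\label{BE}
There are absolute constants $A,C,c>0$ such that, for every law $\nu$ with $\theta>0$ and $0<\beta<\infty$ and for every $n\geq1$,
\begin{equation}\label{bound}
\Delta_n\leq\frac{C\beta}{\sqrt n}+4\exp\Big\{-\frac{c\,\theta^An}{\beta^2}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let again $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$. Since $\zeta(s)\leq\beta s^{-3/2}$, inequality (\ref{quadratic}) gives
\begin{equation}\label{rec}
\Delta_n\leq\Delta_k\Delta_l+x_n/5\quad(n\geq2),\qquad x_n:=C_1\beta/\sqrt n,
\end{equation}
with an absolute constant $C_1\geq1$. Note that $x_k+x_l\leq(\sqrt3+\sqrt2)x_n\leq\frac{16}5x_n$. If $x_1\leq1/4$, then $\Delta_1\leq\beta\leq x_1$, and (\ref{rec}) gives $\Delta_n\leq x_n$ by induction. This is essentially the case treated by Rachev and Yukich.

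Otherwise $\beta\geq1/(4C_1)$. Take $\eps=1/16$ and $\kappa=(\theta/16)^{A_0}$. By Proposition \ref{smoothing} and (\ref{linear}), $\Delta_n\leq1/8+C\beta\kappa^{-3/2}n^{-1/2}$ for $n\geq2/\kappa$. Hence $\Delta_n\leq1/4$ for all $n\geq n_1:=\lceil C\beta^2\kappa^{-3}\rceil$. We claim that
\[
\Delta_n\leq x_n+2^{-n/n_1}\qquad\mbox{for }n\geq n_1.
\]
This is clear for $n\leq2n_1$. For larger $n$ we have $k,l\geq n_1$. Put $\Delta'_j:=\min\{\Delta_j,2^{-j/n_1}\}$. By the induction hypothesis,
\[
\Delta_k\Delta_l=\Delta'_k\Delta'_l+\Delta'_k(\Delta_l-\Delta'_l)+(\Delta_k-\Delta'_k)\Delta_l\leq2^{-n/n_1}+\tfrac14(x_k+x_l),
\]
and the claim follows from (\ref{rec}). For $n<n_1$ we simply use $\Delta_n\leq2\leq4\cdot2^{-n/n_1}$.
\end{proof}

\begin{corollary}\label{finite}
Let $X_1$ be a random vector in $\mathbb R^d$ with mean zero, identity covariance and density $f$ with respect to the standard Gaussian measure. Let $D:=\int f\log f\,d\mu$. Then (\ref{bound}) holds with $M_{3/2}(f)$ in place of $\beta$ and $e^{-D}$ in place of $\theta$. In particular,
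\[
\sup_{B\in\mathcal B(\mathbb R^d)}|\nu_n(B)-\mu(B)|\leq\frac{Ce^{CD}M_{3/2}(f)}{\sqrt n},\qquad n\geq1,
\]
where $C$ does not depend on $d$.
\end{corollary}

\begin{proof}
We have $\beta\leq CM_{3/2}(f)$ by (\ref{omega}), and $\theta\geq\frac12e^{-D}$ by the inequality of Bretagnolle and Huber (1979). For the last assertion use $e^{-x}\leq x^{-1/2}$.
\end{proof}

For $f\in\cL^2$, Jensen's inequality gives $M_{3/2}(f)\leq\log^{3/2}(e+\Vert f\Vert_2^2)$ and $e^D\leq\Vert f\Vert_2^2$. The leading term of (\ref{bound}) is then logarithmic in $\Vert f\Vert_2$. The bound of Lanconelli and Stan (2016) requires $f=\Gamma(\sqrt\alpha)g$, is linear in $\Vert g-1\Vert_2$, and diverges as $\alpha\to1$.

Corollary \ref{finite} is a dimension free counterpart of the one dimensional estimate $Ce^{CD}E|X_1|^3/\sqrt n$ of Bobkov, et al.\ (2014). The bounds over convex sets of Bentkus (2003) and Ling (2026) need no density, but they involve $E|X_1|^3\geq d^{3/2}$. Maitre (2026) proves a dimension free bound in the stronger sense of relative entropy, under a Poincar\'e inequality for $\nu$. Our hypotheses concern only the size of $f$ and allow, for instance, a disconnected support.

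We have not determined the best exponent $A$ in (\ref{bound}), and the value given by the proof is large. The dependence on $\theta$ cannot be better than polynomial, however, since necessarily $A\geq3$. To see this on the real line, start from a random sign, add to it with probability $p$ an independent variable uniform on $[-p,p]$, and normalize the variance. As $p\to0$, the overlap is of order $p$, while $\beta$ stays bounded by Taylor's formula. For $n=\lfloor cp^{-3}\rfloor$ with $c$ small, Chebyshev's inequality shows that the unnormalized sum lies within $1/100$ of an integer with probability at least $9/10$, so that $\Delta_n\geq1$.

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Aharonov, Y., Falkoff, D., Lerner, E. and Pendleton, H. (1966). A quantum characterization of classical radiation. \emph{Ann. Physics}, 39, 498-512.

Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli}, 22, 2442-2485.

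Barron, A.R. (1986). Entropy and the central limit theorem. \emph{Ann. Probab.}, 14, 336-342.

Bentkus, V. (2003). On the dependence of the Berry-Esseen bound on dimension. \emph{J. Statist. Plann. Inference}, 113, 385-402.

Bloznelis, M. (2002). A note on the multivariate local limit theorem. \emph{Statist. Probab. Lett.}, 59, 227-233.

Bobkov, S.G., Chistyakov, G.P. and G\"otze, F. (2014). Berry-Esseen bounds in the entropic central limit theorem. \emph{Probab. Theory Related Fields}, 159, 435-478.

Bogachev, V.I. (1998). \emph{Gaussian Measures}. American Mathematical Society, Providence.

Brand\~ao, F.G.S.L. and Harrow, A.W. (2017). Quantum de Finetti theorems under local measurements with applications. \emph{Comm. Math. Phys.}, 353, 469-506.

Bretagnolle, J. and Huber, C. (1979). Estimation des densit\'es: risque minimax. \emph{Z. Wahrsch. Verw. Gebiete}, 47, 119-137.

Da Pelo, P., Lanconelli, A. and Stan, A.I. (2011). A H\"older-Young-Lieb inequality for norms of Gaussian Wick products. \emph{Inf. Dim. Anal. Quantum Prob. Related Topics}, 14, 375-407.

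Davydov, Y. (1992). A variant of an infinite-dimensional local limit theorem. \emph{J. Soviet Math.}, 61, 1853-1856.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press, Cambridge.

Lanconelli, A. (2016). Prohorov-type local limit theorems on abstract Wiener spaces. arXiv:1607.04530.

Lanconelli, A. and Stan, A.I. (2016). A note on a local limit theorem for Wiener space valued random variables. \emph{Bernoulli}, 22; arXiv:1503.06576.

Ling, Z. (2026). The multivariate Berry-Esseen theorem with an absolute constant. arXiv:2611.02195.

Maitre, T. (2026). A dimension-free bound for the entropic central limit theorem. arXiv:2612.22618.

Nelson, E. (1973). The free Markoff field. \emph{J. Functional Analysis}, 12, 211-227.

Prokhorov, Y.V. (1952). On a local limit theorem for densities. \emph{Doklady Akad. Nauk SSSR}, 83, 797-800.

Rachev, S.T. and Yukich, J.E. (1989). Rates for the CLT via new ideal metrics. \emph{Ann. Probab.}, 17, 775-788.

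Sirazhdinov, S.Kh. and Mamatov, M. (1962). On convergence in the mean for densities. \emph{Theory Probab. Appl.}, 7, 424-428.

\endgroup

\end{document}
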